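\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Simple and distinct zeros for a single modulus]{Simple and distinct zeros in a single-modulus Dirichlet family at all heights, and seven eighths for almost every prime modulus}
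\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(q\not\equiv2\pmod4\) and \(T>0\), and put
\(\cH=T\log(q\max(T,1))\). Let \(\cN_q\) count, with multiplicity, the
zeros with ordinate in \((T,2T]\) of all primitive Dirichlet
\(L\)-functions modulo \(q\). Let \(\cN^s_{0,q}\) count those that are
simple and on the critical line, and \(\cN_{d,q}\) the distinct ones. We
show that
\[
 \cN^s_{0,q}\ge0.7078\,\cN_q,\qquad \cN_{d,q}\ge0.8539\,\cN_q
\]
whenever \(\cH\) exceeds an absolute constant. Given \(\kappa>0\), there is
also an \(\eta>0\) such that all but \(O(Z^{1-\eta})\) primes \(q\le Z\)
satisfy
\[
 \cN^s_{0,q}\ge\Bigl(\frac78-\kappa\Bigr)\cN_q,\qquad
 \cN_{d,q}\ge0.934\,\cN_q
\]
simultaneously for all \(T\le q^\eta\) for which \(\cH\) is large. Hua and
Yang had obtained \(0.6725\) and \(0.8362\), for prime moduli and restricted
heights. We use the Riemann hypothesis for Dirichlet \(L\)-functions,
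recently proved by Alp\"oge with Claude. The other ingredients are a
reciprocity formula for a mollified second moment over the zeros, the large
sieve in the dual family, and the explicit formula centred at a multiple
zero.
\end{abstract}

\maketitle

\section{Introduction}

Let \(q\not\equiv2\pmod4\) be a positive integer, let \(T>0\), and write
\[
 \cH=T\log\bigl(q\max(T,1)\bigr),\qquad I=(T,2T].
\]
A primitive Dirichlet \(L\)-function modulo \(q\) has on average about
\(\cH/(2\pi)\) zeros with ordinate in \(I\). We ask how many of these zeros
are simple when the characters vary but the modulus does not.

Hua and Yang \cite{HY1} proved that, asymptotically, a proportion at least
\[
 C_{\mathrm{MT}}=\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725\ldots
\]
are simple and on the critical line, and at least \(0.8362\ldots\) are
distinct. They require \(q\) to be prime and, for fixed \(\eta,A_0>0\),
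\[
 \frac{(\log\log q)^{1+\eta}}{\log q}\le T\le(\log q)^{A_0}.
\]
Their sequel \cite{HY2} reaches \(T=q^{o(1)}\) with the same constants, and
gives smaller constants when \(T\) is a power of \(q\).

Theorem~\ref{thm:all} below raises the two constants to \(0.7078\) and
\(0.8539\). It holds for every modulus and every height, provided only that
\(\cH\) exceeds an absolute constant. Theorem~\ref{thm:most} raises them to
\(7/8-\kappa\) and \(0.934\) for each prime modulus outside a sparse
exceptional set, in a range of heights containing that of \cite{HY1}.

The method of \cite{HY1} is the unconditional form of Montgomery's
pair-correlation argument \cite{Mon} found by Claude and published by
Alp\"oge and Furman \cite{AF}; see also \cite{Lam,Kna}. It assumes nothing
about the real parts of the zeros. The Riemann hypothesis for Dirichlet
\(L\)-functions has since been proved by Alp\"oge with Claude \cite{Alp},
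and written accounts are in \cite{Liu,Exp}. We quote it as
Theorem~\ref{thm:GRH} and use it throughout. It is our only input that is
not classical.

For the zeta function, pair correlation and the Riemann hypothesis give
\(0.6792\) \cite{CGdL}. The mollified discrete moments of Conrey, Ghosh and
Gonek \cite{CGG} give \(19/27=0.7037\ldots\); see also Bui and Heath-Brown
\cite{BHB}. Xu \cite{Xu} has recently studied the same problem with a local
multiplicity test and long mixed moments, and this is the work closest to
our Section~\ref{sec:cert}. We claim no priority for combining such a test
with a mollifier, and no record in the case \(q=1\). All these results
average over a long range of heights. At bounded height, Chandee, Lee, Liu
and Radziwi\l\l\ \cite{CLLR} and Sono \cite{Sono} obtain the weighted
proportions \(11/12\) and \(0.9322\) by averaging over all moduli of a given
size. Such an average says nothing about the primes, which have density
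zero.

The proof has four parts. First, we evaluate a mean value involving ratios
of \(L\)-functions and a mollifier. The use of ratios follows Conrey and
Snaith \cite{CS}. Additive reciprocity replaces the modulus \(q\) by the
mollifier variable, as in work of Conrey \cite{Con} and Young \cite{You} on
the twisted second moment. This leads to sums of the kind treated in
\cite{CGG}, at any height. Second, \(q\) enters the remainder essentially
only as the argument of a character. The large sieve therefore allows a
mollifier of length almost \(q\), in place of \(q^{1/2}\), for almost every
prime. Third, we compute the second moment over the zeros of a mollified
derivative plus a prime polynomial. Fourth, at a multiple zero the
derivative vanishes, while the explicit formula forces the prime polynomial
to be large, as in Goldston and Gonek \cite{GG}. Only a real part matters
here. For the shorter primes this halves the mean square, a saving akin to
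that of Michel and VanderKam \cite{MV}.

Section~2 contains the statements and the main reduction, which is proved in
Sections~3--6. Sections~7 and~8 deduce the theorems, and Section~9 describes
where the method stops.

\section{Main theorems, notation, and reduction}

\subsection{Main theorems and counting conventions}
A star on a sum restricts it to primitive characters, and \(\varphi^*(q)\)
is their number. For an odd prime \(q\) these are the \(q-2\) nonprincipal
characters. A nontrivial zero \(\rho\) of \(L(s,\chi)\) has ordinate
\(\gamma\) and multiplicity \(m_\rho\). Sums over zeros always repeat
\(\rho\) according to its multiplicity. Put
\[
 \cN_q=\sums_{\chi\bmod q}\ \sum_{\gamma\in I}1,\qquad
 \cN_{d,q}=\sums_{\chi\bmod q}\ \sum_{\gamma\in I}\frac1{m_\rho}.
\]
Let \(\cN^s_{0,q}\) and \(\cN^*_{0,q}\) be the corresponding numbers of
simple and of distinct zeros on the critical line.

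\begin{theorem}[Every modulus and every height]\label{thm:all}
There is an absolute constant \(\cH_0\) such that, for all
\(q\not\equiv2\pmod4\) and \(T>0\) with \(\cH\ge\cH_0\),
\begin{equation}\label{eq:all}
 \cN^s_{0,q}\ge0.7078\,\cN_q,\qquad
 \cN^*_{0,q}=\cN_{d,q}\ge0.8539\,\cN_q .
\end{equation}
As \(\cH\to\infty\) we have, uniformly in \(q\) and \(T\),
\begin{equation}\label{eq:count}
 \cN_q=\frac{\varphi^*(q)\cH}{2\pi}\{1+o(1)\}.
\end{equation}
\end{theorem}

\begin{theorem}[Almost every prime modulus]\label{thm:most}
Fix \(1/2<\vartheta\le1\) and \(\kappa>0\). There are constants
\(\eta,\cH_1>0\) and a set \(\mathcal B\) of primes with
\begin{equation}\label{eq:sparse}
 \#\{q\in\mathcal B:q\le Z\}\ll Z^{2\vartheta-1-\eta}
\end{equation}
such that, for every odd prime \(q\notin\mathcal B\) and all
\(\cH_1/\log q\le T\le q^\eta\),
\begin{equation}\label{eq:most}
 \cN^s_{0,q}\ge\Bigl(1-\frac1{(1+\vartheta)^3}-\kappa\Bigr)\cN_q.
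\end{equation}
For \(\vartheta=1\) the constant is \(7/8-\kappa\), and one also has
\(\cN^*_{0,q}=\cN_{d,q}\ge0.934\,\cN_q\).
\end{theorem}

\begin{remark}[Height range and exceptional set]
Theorem~\ref{thm:all} includes intervals containing a fixed large number of
mean spacings, a scale left open in \cite[Section~12]{HY1}. In
Theorem~\ref{thm:most} the exceptional set is independent of \(T\). Taking
\(\vartheta=3/5\), for example, gives a proportion above \(3/4\) with only
\(O(Z^{1/5})\) exceptional primes up to \(Z\).
\end{remark}

\subsection{Auxiliary scales and normalization}
Put
\[
 T_1=\max(T,1),\qquad C=qT_1,\qquad \ell=\lceil\log C\rceil .
\]
Every \(o(1)\) refers to \(\cH\to\infty\) and is uniform in \(q\) and \(T\).
Implied constants may depend on the fixed functions introduced below and on
a small fixed \(\eps>0\). As \(\cH=T\log C\to\infty\),
\begin{equation}\label{eq:scales}
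 C\to\infty,\qquad T\ell\sim\cH,\qquad e^{1/T}=C^{o(1)},\qquad
 T\varphi^*(q)\gg C^{1-\eps}.
\end{equation}

A \emph{weight} is a function \(w(x)=\int_\R\check w(u)e^{-ixu}\,du\) with
\(\check w\in C_c^\infty(\R)\) and \(\int_\R w=2\pi\check w(0)=1\). The
entire function
\begin{equation}\label{eq:Omega}
 \Omega(s)=T\int_\R\check w(Tu)e^{-u(s-1/2)}\,du
\end{equation}
decays rapidly in vertical strips, and \(\Omega(1/2+it)=w(t/T)\). For a
family of functions \(F(s,\chi)\) define
\begin{align*}
 \E[F]&=\frac{2\pi}{T\ell\,\varphi^*(q)}\sums_{\chi\bmod q}\ \sum_\rho
 \Omega(\rho)F(\rho,\chi),\\
 \av F&=\frac1{T\varphi^*(q)}\sums_{\chi\bmod q}
 \int_\R\Omega(2+it)F(2+it,\chi)\,dt .
\end{align*}
We write \(F^*(s,\chi)=F(1-s,\bar\chi)\) and \(e(x)=e^{2\pi ix}\).

A \emph{profile of length} \(\lambda\) is a real function in
\(C_c^\infty(\R)\) that vanishes on \([\lambda,\infty)\). Integrals written
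without limits or differential are over \(0\le u\le1\). For profiles \(h\)
and \(P\) put
\begin{align*}
 Y_h(s,\chi)&=\frac1\ell\sum_n\frac{\Lambda(n)\chi(n)}{n^s}
 h\Bigl(\frac{\log n}\ell\Bigr),&
 \Pi(s,\chi)&=-\frac1\ell\frac{L'}L(s,\chi),\\
 M(s,\chi)&=\sum_k\frac{\mu(k)\chi(k)}{k^s}P\Bigl(\frac{\log k}\ell\Bigr),&
 D(s,\chi)&=L(s,\chi)+\frac1\ell L'(s,\chi).
\end{align*}
The function \(D\) vanishes at every multiple zero.

\subsection{Reduction to a second moment over the zeros}
For \(c\in\R\) and real \(h,G\in L^2[0,1]\) define
\begin{align}
 h^\sharp(u)&=12\int_u^1\bigl(u+\tfrac12-u'\bigr)h(u')\,du',\notag\\
 \mathcal V(h)&=\int uh^2-\Bigl(\int uh\Bigr)^2
 -\frac1{12}\Bigl(\int h^\sharp\Bigr)^2-\frac1{12}\int(h^\sharp)^2,\notag\\
 \cQ(c,h,G)&=\Bigl(c+\int(4u-2u^3)h-\int\bigl(u+\tfrac12\bigr)G\Bigr)^2
 \label{eq:Q}\\
 &\qquad+\frac1{12}\Bigl(\int G\Bigr)^2+\frac1{12}\int G^2+\mathcal V(h).
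 \notag
\end{align}

\begin{proposition}[Fixed auxiliary data]\label{prop:main}
Fix a weight \(w\ge0\), a real \(c\), a profile \(h\) of length less than
\(1\), and a profile \(P\) of length \(\vartheta'\). Put \(f=c-Y_h-DM\).
Then
\begin{equation}\label{eq:main}
 \E[|f|^2]\le\cQ(c,h,h^\sharp-P')+o(1)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] \(\vartheta'<1/2\), with no restriction on \(q\) and \(T\).
\item[(b)] \(1/2<\vartheta'<\vartheta\le1\), \(T\le q^\eta\) with
\(\eta=(\vartheta-\vartheta')/2\), and \(q\) is a prime outside a set
\(\mathcal B\) that satisfies \eqref{eq:sparse} and depends only on the
fixed data.
\end{enumerate}
\end{proposition}

\section{Counting and the explicit formula}

\begin{theorem}[Alp\"oge with Claude \cite{Alp}; see \cite{Liu,Exp}]
\label{thm:GRH}
Every nontrivial zero of every Dirichlet \(L\)-function has real part
\(1/2\).
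\end{theorem}

By Littlewood's argument \cite[Theorem~5.19]{IK}, it follows that for any
character \(\psi\) modulo \(r\) and \(\Re s\ge1/2+\eps/2\),
\begin{equation}\label{eq:Lind}
 L(s,\psi)^{\pm1}\ll(r|s|)^\eps .
\end{equation}
For principal \(\psi\), the bound for \(L(s,\psi)\) has the extra factor
\(1+|s-1|^{-1}\). We also use the orthogonality relation
\begin{equation}\label{eq:orth}
 \sums_{\chi\bmod q}\chi(m)\bar\chi(n)
 =\sum_{d\mid(q,m-n)}\mu(q/d)\varphi(d)\qquad((mn,q)=1).
\end{equation}

\begin{lemma}[Diagonal terms]\label{lem:diag}
Let \(A=\sum_ma(m)\chi(m)m^{-s}\) and
\(B=\sum_{n\le C^\lambda}b(n)\chi(n)n^{-s}\), where \(\lambda<1\) is fixed
and \(a(n),b(n)\ll_\eps n^\eps\) for all \(\eps>0\). Then
\[
 \av{AB^*}=\sum_{(n,q)=1}\frac{a(n)b(n)}n+o(1).
\]
\end{lemma}

\begin{proof}
The \(t\)-integral, divided by \(T\), attaches to the pair \((m,n)\) the
factor
\[
 2\pi(mn)^{-1/2}\,\check w\bigl(T\log(n/m)\bigr).
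\]
The terms \(m=n\) give the main term. The factor vanishes unless
\(|\log(m/n)|\ll1/T\). In that case \(m=nC^{o(1)}\) and
\(|m-n|\le nC^{o(1)}/T_1\). By \eqref{eq:orth}, the terms \(m\ne n\)
contribute
\[
 \ll\frac{C^{O(\eps)}}{\varphi^*(q)}\sum_{n\le C^\lambda}\frac1n
 \sum_{d\mid q}\varphi(d)\frac n{dT_1}\ll C^{\lambda-1+O(\eps)}.\qedhere
\]
\end{proof}

The resulting sums over primes are evaluated by Mertens' theorem. Since
\(\sum_{p\mid q}(\log p)/p\ll\log\ell\), it gives, for any profile \(h\) of
length \(1\),
\begin{equation}\label{eq:Mertens}
 \sum_{p\nmid q}\frac{\log p}{\ell p}\,h\Bigl(\frac{\log p}\ell\Bigr)
 =\int h+o(1).
\end{equation}

Let \(a_\chi=(1-\chi(-1))/2\) and
\[
 \mu_\chi(t)=\log\frac q\pi+\Re\frac{\Gamma'}\Gamma
 \Bigl(\frac{1/2+a_\chi+it}2\Bigr)=\log\bigl(q(|t|+2)\bigr)+O(1).
\]
For real \(x\ne0\) this gives
\begin{equation}\label{eq:mu}
 \mu_\chi(Tx)=\ell+O\bigl(1+\bigl|\log|x|\bigr|\bigr),\qquad
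 \mu_\chi(Tx)\le\ell+O(1+x^2).
\end{equation}

\begin{lemma}[Explicit formula]\label{lem:EF}
Let \(\chi\) be primitive modulo \(q>1\). Let \(H\) be entire, rapidly
decreasing in vertical strips, and real on the critical line. Then
\[
 \sum_\rho H(\rho)=\frac1{2\pi}\int_\R H(\tfrac12+it)\mu_\chi(t)\,dt
 +\frac1\pi\Re\int_\R H(2+it)\frac{L'}L(2+it,\chi)\,dt .
\]
For \(q=1\) the same holds, even if \(H\) has poles at \(0\) and \(1\), with
an error \(O(\max|H|)\). The maximum is taken over two fixed small circles
about these points.
\end{lemma}

\begin{proof}
Integrate \(H\) against the logarithmic derivative of the completed
\(L\)-function along \(\Re s=2\) and \(\Re s=-1\). By the functional
equation and \(H(1-\bar s)=\overline{H(s)}\), the two contributions are
complex conjugates. Move the part coming from the conductor and the gamma
factor to the critical line. For \(q=1\) the only additional terms are
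residues at \(0\) and \(1\).
\end{proof}

We shall take \(H=\Omega F\), where \(F\) is \(1\), or \(ff^*\), or
\((Y_h+Y_h^*)^2/4\) with \(h\) of length less than \(1/2\). When \(q=1\),
each of these is \(O(T^\lambda)\) on sufficiently small circles about \(0\)
and \(1\), for some \(\lambda<1\). Residues at these points therefore
contribute \(o(1)\) to our averages. Each \(F\) is nonnegative on the
critical line. Hence, for \(w\ge0\), Lemma~\ref{lem:EF} and \eqref{eq:mu}
give
\begin{equation}\label{eq:upper}
 \E[F]\le\Re\av{(1-2\Pi)F}+O\bigl(\ell^{-1}|\av F'|\bigr)+o(1),
\end{equation}
where \(\av F'\) is formed with the weight proportional to \((1+x^2)w(x)\).

\begin{lemma}[The denominator]\label{lem:count}
Formula \eqref{eq:count} holds. Moreover, for each \(\kappa>0\) there is a
weight \(w\) with \((1+\kappa)w\ge\one_{(1,2]}\).
\end{lemma}

\begin{proof}
For every real weight, Lemmas~\ref{lem:diag} and \ref{lem:EF} and
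\eqref{eq:mu} give \(\E[1]=1+o(1)\). It remains to approximate
\(\one_{(1,2]}\) from both sides by multiples of real weights. Take a weight
\(\phi\ge0\) and put \(\phi_N(x)=N\phi(Nx)\). Take a continuous
\(g_0\ge0\), supported in \((1,2)\), such that \((x-1)(2-x)g_0(x)\) is at
most \(1-\kappa\) and has integral at least \(1-2\kappa\). Put
\[
 w_+=(1+\kappa)\one_{[1-\kappa,2+\kappa]}*\phi_N,\qquad
 w_-(x)=(x-1)(2-x)(g_0*\phi_N)(x).
\]
For large \(N\) we have \(w_-\le\one_{(1,2]}\le w_+\), and each of \(w_\pm\)
is \(1+O(\kappa)\) times a weight. Since \(\kappa\) is arbitrary, both
assertions follow.
\end{proof}

\begin{lemma}[Real part of a short prime polynomial]\label{lem:real}
If \(w\ge0\) and \(h\) is a profile of length less than \(1/2\), then
\[
 \E[(\Re Y_h)^2]\le\frac12\int uh^2+o(1).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:upper} with \(4F=Y_h^2+2Y_hY_h^*+(Y_h^2)^*\).
Lemma~\ref{lem:diag} applies to the three terms with \(B=1\), \(Y_h\) and
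\(Y_h^2\). In each case the diagonal is supported on \(1\) and the prime
powers, and the proper prime powers contribute \(o(1)\). The coefficients of
\(Y_h^2\) and \(\Pi Y_h\) vanish at \(1\) and at the primes. Thus only
\(2\av{Y_hY_h^*}\) survives, and it equals \(2\int uh^2+o(1)\) by
\eqref{eq:Mertens}. The same calculation gives \(\av F'\ll1\).
\end{proof}

\section{Reciprocity for ratios against a mollifier}\label{sec:rec}

Let \(\alpha_j,\xi_j\) \((1\le j\le J\le2)\) be complex numbers with real
parts in \([-2,2]\); we allow \(J=0\). Put
\[
 A(s,\chi)=\prod_j\frac{L(s+\alpha_j/\ell,\chi)}{L(s+\xi_j/\ell,\chi)},
 \qquad R(z)=\prod_j\frac{z+\xi_j}{z+\alpha_j},
\]
and \(\Xi=2+\sum_j(|\alpha_j|+|\xi_j|)\). Let \(P\) have length
\(\vartheta'<1\), and write
\[
 A(s,\chi)L(s,\chi)=\sum_m\frac{a(m)\chi(m)}{m^s},\qquad
 b(k)=\mu(k)P\Bigl(\frac{\log k}\ell\Bigr),\qquad K=e^{\vartheta'\ell}.
\]
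In this section and the next, \(\check w\) and \(P\) may be complex-valued
and may range over bounded subsets of \(C_c^\infty(\R)\). Laplace inversion
on any vertical line gives
\begin{equation}\label{eq:Lap}
 P(u)=\int e^{-u\delta}\,d\nu_P(\delta),\qquad
 d\nu_P(\delta)=\frac1{2\pi i}\Bigl(\int_\R P(u)e^{u\delta}\,du\Bigr)d\delta.
\end{equation}
The density of \(\nu_P\) decays faster than any power.

\subsection{The archimedean transform}
Define
\begin{gather*}
 U(x)=T\int_\R\check w(Tu)e^{u/2}\exp\bigl(-ixT_1(e^u-1)\bigr)\,du,\\
 \widetilde U_\pm(s)=\int_0^\infty U(\pm x)x^{s-1}\,dx,\qquad
 \widetilde U=\widetilde U_++\widetilde U_- .
\end{gather*}
The next lemma lets us treat all heights together.

\begin{lemma}\label{lem:U}
We have \(\widetilde U(1)=T/T_1\), and
\begin{align*}
 \widetilde U_\pm(s)&\ll C^\eps|s|^{-3}&&(1/2\le\Re s\le2),\\
 \widetilde U(s)&\ll(T/T_1)|s|^2&&(3/4\le\Re s\le5/4).
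\end{align*}
In particular \(\widetilde U(s)=(T/T_1)\{1+O(|s-1|)\}\) for
\(|s-1|\le1/8\).
\end{lemma}

\begin{proof}
The substitution \(v=T_1(e^u-1)\) gives
\(U(x)=\int_\R\omega(v)e^{-ixv}\,dv\), where
\[
 \omega(v)=\frac T{T_1}\,\check w\bigl(T\log(1+v/T_1)\bigr)(1+v/T_1)^{-1/2}
\]
for \(v>-T_1\), and \(\omega(v)=0\) otherwise. Hence
\(\widetilde U(1)=2\pi\omega(0)=T/T_1\). For \(T\ge1\) the function
\(\omega\) lies in a bounded subset of \(C_c^\infty(\R)\), which proves both
bounds.

Suppose \(T<1\). The length of the support of \(\omega\), and each of its
derivatives, are \(\ll e^{O(1/T)}=C^{o(1)}\). This proves the first bound.
For the second, insert a smooth partition of unity
\(\sum_{j\in\mathbb Z}\phi(u-j)=1\) in the definition of \(U\). We obtain
\[
 U(x)=T\sum_je^{j/2}e^{ix}V_j(e^jx),
\]
where the \(V_j\) form a bounded set of Schwartz functions. Consider
\(\int_\R e^{ix}V_j(e^jx)|x|^{s-1}\,dx\). For \(j\ge0\) it is trivially
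\(O(e^{-3j/4})\). For \(j<0\) it is \(O(|s|^2)\), by two integrations by
parts in the range \(|x|\ge1\). Summing over \(j\) proves the second bound.
The last assertion follows from Cauchy's estimate.
\end{proof}

\subsection{Passage to the dual moduli}
Below, \(dg=q\) denotes a factorization with \(g\) squarefree and
\((d,g)=1\). A bar over an integer denotes its inverse modulo the
denominator. Put
\[
 \cS^\pm_{d,g}(s)=\sum_{(k,q)=1}b(k)k^{s-1}
 \sum_{(m,q)=1}\frac{a(m)}{m^s}\,e\Bigl(\mp\frac{m\bar d}{gk}\Bigr).
\]

\begin{lemma}[Reciprocity identity]\label{lem:rec}
One has
\[
 \av{AL^*M^*}=\frac{2\pi}{T\varphi^*(q)}\sum_{dg=q}\frac{\varphi(d)}q
 \sum_\pm\frac1{2\pi i}\int_{(2)}\widetilde U_\pm(s)
 \Bigl(\frac C{2\pi}\Bigr)^s\cS^\pm_{d,g}(s)\,ds .
\]
\end{lemma}

\begin{proof}
With \(\tau\) the Gauss sum, the functional equation reads
\[
 L(1-s,\bar\chi)=\frac{\tau(\bar\chi)}q\Bigl(\frac q{2\pi}\Bigr)^s\Gamma(s)
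 \sum_\pm\chi(\pm1)e^{\mp i\pi s/2}L(s,\chi).
\]
Put \(y=2\pi m/(qk)\). On \(\Re s=2\) it follows that
\[
 AL^*M^*=\frac{\tau(\bar\chi)}q\sum_\pm\sum_{m,k}\frac{a(m)b(k)}k
 \chi(\pm m)\bar\chi(k)\,\Gamma(s)e^{\mp i\pi s/2}y^{-s}.
\]
By \eqref{eq:Omega} and the Mellin integral for the exponential,
\begin{align*}
 \frac1{2\pi i}\int_{(2)}\Omega(s)\Gamma(s)e^{\mp i\pi s/2}y^{-s}\,ds
 &=T\int_\R\check w(Tu)e^{u/2}\exp(\mp iye^u)\,du\\
 &=e^{\mp iy}\,U\Bigl(\pm\frac{2\pi m}{Ck}\Bigr).
\end{align*}
To justify the interchange, replace \(\pi/2\) by a smaller angle and pass to
the limit by dominated convergence.

Opening the Gauss sum and using \eqref{eq:orth} gives, for \((n,q)=1\),
\[
 \sums_{\chi\bmod q}\tau(\bar\chi)\chi(n)
 =\sum_{dg=q}\varphi(d)\,e\Bigl(\frac{n\bar g}d\Bigr).
\]
Take \(n\) with \(nk\equiv\pm m\pmod q\). Additive reciprocity gives
\[
 e\Bigl(\pm\frac{m\overline{gk}}d\Bigr)
 =e\Bigl(\mp\frac{m\bar d}{gk}\Bigr)e^{\pm iy}.
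\]
The two exponentials in \(y\) cancel, and Mellin inversion of \(U\)
completes the proof.
\end{proof}

Let \(c_r(m)\) be the Ramanujan sum. For squarefree \(r\), \((j,r)=1\) and
any integer \(m\),
\[
 e\Bigl(\frac{mj}r\Bigr)=\frac1{\varphi(r)}\sum_{r_1r_2=r}c_{r_2}(m)
 \sums_{\psi\bmod r_1}\tau(\bar\psi)\psi(mj)\bar\psi(r_2).
\]
This is immediate for prime \(r\), and follows in general from the Chinese
remainder theorem. Put
\[
 \cA(s,\psi)=\sum_{(m,q)=1}\frac{a(m)\psi(m)}{m^s}=\prod_p\cA_p(s,\psi),
\]
so that \(\cA_p=1\) for \(p\mid q\). Inserting \(c_p(m)\) changes \(\cA_p\)
into \((p-1)\cA_p-p\). Therefore
\begin{equation}\label{eq:S}
\begin{aligned}
 \cS^\pm_{d,g}(s)=\sum_{(k,q)=1}\frac{b(k)k^{s-1}}{\varphi(gk)}
 \sum_{r_1r_2=gk}\ &\sums_{\psi\bmod r_1}
 \tau(\bar\psi)\bar\psi(\mp dr_2)\cA(s,\psi)\\
 &\times\prod_{p\mid r_2}\Bigl(p-1-\frac p{\cA_p(s,\psi)}\Bigr).
\end{aligned}
\end{equation}
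By Theorem~\ref{thm:GRH} this continues to \(\Re s\ge1/2+\eps\), with poles
only in the terms \(r_1=1\). Define the \emph{remainder}
\[
 \cR(q,\ell)=e^{(3\eps-1/2)\ell}\sum_{dg=q}\frac1g\sum_\pm
 \int_{(1/2+\eps)}|\cS^\pm_{d,g}(s)|\,\frac{|ds|}{|s|^3}.
\]
It does not involve \(w\), and it depends on \(T\) only through the integer
\(\ell\).

On \(\Re s=1/2+\eps\), each factor of the product in \eqref{eq:S} is
\(O(p^{1/2})\). There are at most \(r_1\) characters \(\psi\), and
\(|\tau(\bar\psi)|=r_1^{1/2}\). Thus \eqref{eq:Lind} gives
\begin{equation}\label{eq:point}
 \cS^\pm_{d,g}(s)\ll(C\Xi|s|)^{O(\eps)}g^{1/2}K,\qquad
 \cR(q,\ell)\ll\Xi\,KC^{-1/2+O(\eps)}.
\end{equation}

\subsection{The main term}
In what follows \(\oint\) denotes \((2\pi i)^{-1}\) times the integral
around the rectangle \(|\Re z|\le3\), \(|\Im z|\le\Xi\). The variable
\(\delta\) runs over a vertical line with \(4\le\Re\delta\le6\).

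\begin{proposition}[Mean value of a ratio]\label{prop:ratio}
One has
\begin{multline*}
 \av{AL^*M^*}=\int\oint\frac{R(z)}{R(\delta)}
 \Bigl(\frac1z+\frac1{\delta-z}\Bigr)e^z\,dz\,d\nu_P(\delta)\\
 +O\bigl(\Xi^{O(1)}\ell^{-1/2}+\cR(q,\ell)\bigr).
\end{multline*}
\end{proposition}

\begin{proof}
Move the line in Lemma~\ref{lem:rec} to \(\Re s=1/2+\eps\). By
\eqref{eq:scales} and Lemma~\ref{lem:U}, the new integrals contribute
\(O(\cR(q,\ell))\). Omit the trivial character from the notation. The terms
\(r_1=1\) of \eqref{eq:S} add up to
\(\mu(g)\varphi(g)^{-1}\cA(s)\mathcal K(s)\), where
\[
 \mathcal K(s)=\sum_{(k,q)=1}b(k)k^{s-1}\prod_{p\mid k}\beta_p(s),\qquad
 \beta_p(s)=1-\frac p{(p-1)\cA_p(s)} .
\]
A check on prime powers shows that
\[
 \sum_{dg=q}\frac{\varphi(d)\mu(g)}{q\,\varphi(g)}
 =\frac{\varphi^*(q)}{\varphi(q)}.
\]
Hence, with \(s=1+z/\ell\), the poles contribute
\begin{equation}\label{eq:poles}
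 \frac q{\ell\varphi(q)}\oint\frac{T_1}T\widetilde U(s)
 \Bigl(\frac C{2\pi}\Bigr)^{z/\ell}\cA(s)\mathcal K(s)\,dz .
\end{equation}

On the contour, \(|z|\), \(|z+\alpha_j|\) and \(|\delta-z|\) are at least
\(1\). Also \(\beta_p(s)=a(p)p^{-s}-p^{-1}+O(p^{-3/2})\). By \eqref{eq:Lap},
\[
 \mathcal K(s)=\int\prod_{p\nmid q}
 \bigl(1-p^{(z-\delta)/\ell}\beta_p(s)\bigr)\,d\nu_P(\delta).
\]
Each factor is \(1+O(p^{-1-1/\ell})\), so the product is
\(O(\ell^{O(1)})\). Let \(\zeta_q\) be the zeta function with the Euler
factors at \(p\mid q\) removed. The product of these factors and its
reciprocal are \(O(\ell^{O(1)})\) at real part \(1+O(1/\ell)\). So
\eqref{eq:Lind} with \(r=1\) gives \(\cA(s)\ll(\Xi\ell)^{O(1)}\). Thus
\eqref{eq:poles} and the asserted main term are both
\(O((\Xi\ell)^{O(1)})\). We may consequently assume \(\Xi\le\ell^{1/4}\).
By the decay of \(\nu_P\) we may also assume \(|\delta|\le\ell^{1/4}\).

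The last Euler product equals
\[
 \frac{\zeta_q(1+(\delta-z)/\ell)}{\cA(1+\delta/\ell)}\prod_{p\nmid q}E_p .
\]
Here \(E_p\) is holomorphic in \(z/\ell\), \(\delta/\ell\),
\(\alpha_j/\ell\) and \(\xi_j/\ell\) in a fixed polydisc about the origin,
and \(E_p=1+O(p^{-3/2})\) there. At the origin \(\cA_p=(1-1/p)^{-1}\) and
\(\beta_p=0\), so \(E_p=1\). Hence \(\prod E_p=1+O(\ell^{-1/2})\).

For \(x\ll\ell^{1/4}\), the bound \(\sum_{p\mid q}(\log p)/p\ll\log\ell\)
gives
\[
 \zeta_q(1+x/\ell)=\frac{\varphi(q)}q\,\frac\ell x\,\{1+O(\ell^{-1/2})\}.
\]
Up to factors \(1+O(\ell^{-1/2})\), therefore, \(\cA(s)\) equals
\(\ell\varphi(q)R(z)/(qz)\), and the Euler product equals
\(\delta/((\delta-z)R(\delta))\). By Lemma~\ref{lem:U} the rest of the
integrand in \eqref{eq:poles} is \(e^z\{1+O(\ell^{-1/2})\}\). Since
\(\delta/(z(\delta-z))=1/z+1/(\delta-z)\), the result follows.
\end{proof}

\begin{corollary}\label{cor:D}
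If the shifts have real parts in \([-3/2,3/2]\) and \(\Re\delta=5\), then
\[
 \av{AD^*M^*}=\int\oint\frac{R(z)}{R(\delta)}\frac{e^z}{z^2}\,dz\,
 d\nu_P(\delta)+O\bigl(\Xi^{O(1)}\ell^{-1/2}+\overline\cR\bigr).
\]
Here \(\overline\cR\) is the mean, over \(|\beta|=1/2\), of the remainder
formed with \(\alpha_j+\beta\), \(\xi_j+\beta\) and \(P(u)e^{\beta u}\).
\end{corollary}

\begin{proof}
In \(\av{A\,L(1-s+\beta/\ell,\bar\chi)M^*}\), replace \(s\) by
\(s+\beta/\ell\). This makes the stated changes in the shifts and in \(P\).
It also multiplies \(\check w(u)\) by \(e^{-\beta u/(T\ell)}\), which keeps
\(\check w\) in a bounded set and fixes \(\check w(0)\). After a translation
in \(z\), Proposition~\ref{prop:ratio} gives the kernel
\[
 \frac{R(z)}{R(\delta)}\Bigl(\frac1{z-\beta}+\frac1{\delta-z}\Bigr)
 e^{z-\beta}.
\]
Now apply \(1+\partial_\beta\) at \(\beta=0\), using Cauchy's formula for
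the error.
\end{proof}

\section{The remainder on average over prime moduli}

\begin{lemma}[Large sieve in the dual family]\label{lem:LS}
If \(K\le Z\le e^\ell\le Z^2\), then
\[
 \sum_{\substack{Z<q\le2Z\\ q\ \mathrm{prime}}}\cR(q,\ell)^2
 \ll\Xi^2Z^{O(\eps)}\Bigl(1+\frac{K^2}Z\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:point}, the factorization \((d,g)=(1,q)\) contributes
\(O(\Xi KZ^{-1+O(\eps)})\) to each \(\cR(q,\ell)\). This is acceptable.

Now let \((d,g)=(q,1)\) and \(\Re s=1/2+\eps\). In \eqref{eq:S} we have
\(k\le K<q\). So the condition \((k,q)=1\) is vacuous, and the factors with
\(p\mid r_2\) do not depend on \(q\). Restoring the Euler factor at \(q\)
multiplies \(\cA(s,\psi)\) by \(1+O(Z^{-1/2})\). As \eqref{eq:point} was
obtained by taking absolute values, this changes \(\cR(q,\ell)\) by
\(O(\Xi KZ^{-1+O(\eps)})\) again. After this change \eqref{eq:S} has the
form
\[
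 \sum_{r\le K}\ \sums_{\psi\bmod r}\lambda_\psi(s)\bar\psi(q),
\]
with coefficients independent of \(q\). They satisfy
\[
 \lambda_\psi(s)\ll(Z\Xi|s|)^{O(\eps)}\,r^{1/2}\sum_{r_2\le K}
 \frac{r_2^{1/2}}{(rr_2)^{3/2}}\ll\frac{(Z\Xi|s|)^{O(\eps)}}r .
\]
The dual form of the multiplicative large sieve \cite[Theorem~7.13]{IK}
gives
\begin{align*}
 \sum_{n\le2Z}\Bigl|\sum_{r\le K}\ \sums_{\psi\bmod r}
 \lambda_\psi(s)\bar\psi(n)\Bigr|^2
 &\le(2Z+K^2)\sum_{r\le K}\ \sums_{\psi\bmod r}|\lambda_\psi(s)|^2\\
 &\ll(Z+K^2)(Z\Xi|s|)^{O(\eps)}.
\end{align*}
The lemma follows by Cauchy--Schwarz in \(s\).
\end{proof}

\section{Proof of the main reduction: the second moment}

We prove Proposition~\ref{prop:main}. On the critical line \(ff^*=|f|^2\).
By Theorem~\ref{thm:GRH} and \eqref{eq:upper}, it is enough to evaluate
\(\av{(1-2\Pi)ff^*}\) and to show that \(\av{ff^*}'\ll1\). We split
\(f^*=(c-Y_h)^*-D^*M^*\), and write
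\[
 P_0=P(0),\qquad P_1=\int P,\qquad \mathcal I(u)=\int_0^uP(u')\,du' .
\]

\subsection{The diagonal part}
The series \((1-2\Pi)f\) has coefficient \(c-P_0\) at \(1\). At a prime
\(p\), with \(u=(\log p)/\ell\), its coefficient is
\[
 -uh(u)-(1-u)P_0+P(u)-2u(c-P_0).
\]
At \(p^j\le C\) its coefficient is \(O(j^2)\), so the proper prime powers
contribute \(O(1/\ell)\) below. Lemma~\ref{lem:diag} and \eqref{eq:Mertens}
give
\begin{multline}\label{eq:T0}
 \av{(1-2\Pi)f\,(c-Y_h)^*}\\
 =c(c-P_0)+\int h\{uh+2cu+(1-3u)P_0-P\}+o(1).
\end{multline}

\subsection{The mollified part}
On \(\Re s=2\), taking \(\Re\xi=1\) in \eqref{eq:Lap}, we have
\[
 Y_h(s)=\int\Pi(s+\xi/\ell)\,d\nu_h(\xi),\qquad
 D(s)M(s)=\int\frac{D(s)}{L(s+\xi/\ell)}\,d\nu_P(\xi).
\]
The two integrands arise from \(L(s+\alpha/\ell)/L(s+\xi/\ell)\) by applying
\(-\partial_\alpha\) at \(\alpha=\xi\) and \(1+\partial_\alpha\) at
\(\alpha=0\), respectively. We may thus use Corollary~\ref{cor:D}, together
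with Cauchy's formula on circles of radius \(1/2\). The corresponding
factors of \(R(z)/R(\delta)\) become
\[
 \sigma_1=\frac1{z+\xi}-\frac1{\delta+\xi},\qquad
 \sigma_2=\frac{z+\xi}{\delta+\xi}
 \Bigl(\frac{\delta+1}z-\frac\delta{z^2}\Bigr).
\]
The factor for \(\Pi\) itself is \(\sigma_1\) with \(\xi=0\).

The total error in these steps is \(O(\ell^{-1/2}+\cR_0(q,\ell))\). Here
\(\cR_0\) is the integral of \(\cR\) against a positive measure on the
shifts and on \(\beta\). This measure is independent of \(q\) and \(T\), and
every power of \(\Xi\) is integrable against it. We show at the end of the
section that \(\cR_0=o(1)\), and write the errors as \(o(1)\) until then.

The main terms come from the residues of \(\Phi\), \(\Phi\sigma_1\) and
\(\Phi\sigma_2\), where
\begin{align*}
 \Phi(z)&=\frac{e^z}{z^2}\Bigl(1-\frac2z+\frac2\delta\Bigr)\\
 &=-\frac2{z^3}+\Bigl(\frac2\delta-1\Bigr)\frac1{z^2}+\frac2{\delta z}
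 +\Bigl(\frac16+\frac1\delta\Bigr)
 +\Bigl(\frac1{12}+\frac1{3\delta}\Bigr)z+\cdots .
\end{align*}
To integrate them we use
\((\delta+\xi)^{-1}=\int_0^\infty e^{-u(\delta+\xi)}\,du\) and
\begin{equation}\label{eq:dict}
 \int\frac{e^{-u_0\xi}}{\xi^j}\,d\nu_h(\xi)
 =\int_{u_0}^\infty\frac{(u-u_0)^{j-1}}{(j-1)!}h(u)\,du\qquad(j\ge1),
\end{equation}
together with the same formula for \(P\).

The residue of \(\Phi\) is \(2/\delta\), so
\begin{equation}\label{eq:T1}
 \av{(1-2\Pi)D^*M^*}=2P_1+o(1).
\end{equation}

The residue of \(\Phi\sigma_1\) at \(z=-\xi\) is
\(e^{-\xi}\xi^{-2}(1+2/\xi+2/\delta)\). It integrates to zero by
\eqref{eq:dict}, because \(h\) vanishes on \([1,\infty)\). The residue at
\(0\) is
\[
 \frac2{\xi(\delta+\xi)}+\frac1{\xi^2}-\frac2{\delta\xi^2}-\frac2{\xi^3}.
\]
Consequently
\begin{equation}\label{eq:T2}
 \av{(1-2\Pi)Y_hD^*M^*}
 =\int h\{2\mathcal I+P_0u-2P_1u-P_0u^2\}+o(1).
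\end{equation}

The residue of \(\Phi\sigma_2\) is
\[
 \frac1{\delta+\xi}\Bigl(\frac{\delta\xi}{12}+\frac{5\xi}6-\frac\delta6
 +\frac2\delta\Bigr)+\frac1\delta .
\]
Integrate against \(d\nu_P(\xi)\,d\nu_P(\delta)\). The term
\(\delta\xi/(\delta+\xi)\) gives \(\int P'^2\). Each of \(\xi/(\delta+\xi)\)
and \(\delta/(\delta+\xi)\) gives \(P_0^2/2\), and
\(1/(\delta(\delta+\xi))\) gives \(P_1^2/2\). Hence
\begin{equation}\label{eq:T3}
 \av{(1-2\Pi)DMD^*M^*}
 =\frac1{12}\int P'^2+\frac{P_0^2}3+P_0P_1+P_1^2+o(1).
\end{equation}
This agrees with the second moment found for the zeta function in
\cite{CGG,BHB}. The same calculations without the factor \(1-2\Pi\) show
that \(\av{ff^*}'\ll1\).

\subsection{Completing the squares}
Interchanging the order of integration gives
\begin{gather*}
 \int h^\sharp=6\int u(1-u)h,\qquad
 \int\bigl(u+\tfrac12\bigr)h^\sharp=\int(3u-2u^3)h,\\
 -\frac16\int P'h^\sharp=\int h\{2\mathcal I-P+(1-2u)P_0\}.
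\end{gather*}
Put \(P_2=P_1+P_0/2\). Add \eqref{eq:T0}, \eqref{eq:T2} and \eqref{eq:T3},
and subtract \(c\) times \eqref{eq:T1}. Up to \(o(1)\), we find that
\(\av{(1-2\Pi)ff^*}\) equals
\[
 \Bigl(c+\int uh-P_2\Bigr)^2+\frac1{12}\Bigl(P_0+\int h^\sharp\Bigr)^2
 +\frac1{12}\int(h^\sharp-P')^2+\mathcal V(h).
\]
Now \(P_0=-\int P'\) and \(P_2=-\int(u+\frac12)P'\). So this expression is
\(\cQ(c,h,h^\sharp-P')\).

\subsection{The remainder}
In case (a), \eqref{eq:point} gives
\(\cR_0\ll C^{\vartheta'-1/2+O(\eps)}=o(1)\) if \(\eps\) is small enough.

In case (b), let \(Z\) be a large power of \(2\), and let \(Z<q\le2Z\) and
\(T\le q^\eta\). Then \(Z\le e^\ell\ll Z^{1+\eta}\). Thus \(\ell\) takes
\(O(\log Z)\) values, and \(K\ll Z^{\vartheta'+\eta}\) with
\(\vartheta'+\eta<1\). Put \(q\) in \(\mathcal B\) if
\(\cR_0(q,\ell)>1/\log Z\) for one of these values of \(\ell\). By
Lemma~\ref{lem:LS} and Cauchy--Schwarz, the number of such primes is
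\[
 \ll Z^{2\vartheta'+2\eta-1+O(\eps)}=Z^{2\vartheta-1-2\eta+O(\eps)}.
\]
For small \(\eps\), summation over powers of \(2\) gives \eqref{eq:sparse}.
For the other primes \(\cR_0=o(1)\). This proves
Proposition~\ref{prop:main}.\qed

\section{The zero-side certificate}\label{sec:cert}

\begin{lemma}[The explicit formula at a zero]\label{lem:local}
Let \(v\in C_c^\infty((-1/2,1/2))\) be real and even, with \(\int_\R v=1\),
and put \(h_1=2v*v\). Uniformly for zeros \(\rho\) with ordinate in \(I\),
\[
 -\Re Y_{h_1}(\rho,\chi)\ge m_\rho-\|v\|_2^2-o(1).
\]
\end{lemma}

\begin{proof}
Write \(\widehat v(z)=\int_\R v(u)e^{izu}\,du\), and apply
Lemma~\ref{lem:EF} to \(H(s)=\widehat v(\ell(s-\rho)/i)^2\). By
Theorem~\ref{thm:GRH} every term on the zero side is nonnegative, and
\(\rho\) contributes \(m_\rho\). Since
\[
 \int_\R\widehat v(z)^2e^{-iuz}\,dz=\pi h_1(u),
\]
the integral on \(\Re s=2\) contributes \(-\Re Y_{h_1}(\rho,\chi)\). Since
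\(\mu_\chi(t)=\ell+O(1+|t-\gamma|)\), the other integral contributes
\(h_1(0)/2+O(1/\ell)\), and \(h_1(0)/2=\|v\|_2^2\). For \(q=1\) the extra
error is \(O(1/T)\), because \(\widehat v(z)^2\ll e^{|\Im z|}|z|^{-2}\).
\end{proof}

For \(x,y\ge0\) and \(0\le u\le1\) put
\[
 h_{x,y}(u)=2x(1-u)-y\one_{[0,1/2]}(u),
\]
and define the weighted count of multiple zeros
\[
 \mathcal M(x)=\sums_{\chi\bmod q}\
 \sum_{\substack{\gamma\in I\\ m_\rho\ge2}}\{1+x(m_\rho-2)\}^2 .
\]
Then
\begin{equation}\label{eq:convert}
 \cN_q-\cN^s_{0,q}\le\mathcal M(x),\qquad
 \cN_q-\cN_{d,q}\le\tfrac12\mathcal M(x)\quad\text{if }x\ge\tfrac16 .
\end{equation}
The second inequality uses \(2(1-1/m)\le\{1+(m-2)/6\}^2\). This is checked
directly for \(m=2,3,4\), and the right side exceeds \(2\) for \(m\ge5\).

\begin{proposition}[Certificate for multiple zeros]\label{prop:cert}
Fix \(x,y\ge0\), \(1/2\le\vartheta\le1\) and \(\kappa>0\). Let
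\(G\in L^2[0,1]\) be real, with \(G=h_{x,y}^\sharp\) on \((\vartheta,1]\).
For all sufficiently large \(\cH\),
\[
 \mathcal M(x)\le\Bigl\{\Bigl(\cQ(1-x,h_{x,y},G)^{1/2}+\frac y4\Bigr)^2
 +\kappa\Bigr\}\cN_q .
\]
If \(\vartheta=1/2\), this holds for all \(q\) and \(T\). If
\(\vartheta>1/2\), it holds for some \(\eta>0\), for \(T\le q^\eta\), and
for primes \(q\) outside a set satisfying \eqref{eq:sparse}.
\end{proposition}

\begin{proof}
Take \(v\) and \(h_1\) as in Lemma~\ref{lem:local}, a profile \(h_2\) of
length less than \(1/2\), and a profile \(P\) of length
\(\vartheta'<\vartheta\). If \(\vartheta>1/2\), we may suppose that
\(\vartheta'>1/2\). Put
\[
 c=1-2x+x\|v\|_2^2,\qquad h=xh_1-yh_2,\qquad f=c-Y_h-DM .
\]
At a multiple zero with ordinate in \(I\) we have \(D(\rho)=0\). So
Lemma~\ref{lem:local} gives
\[
 \Re f(\rho)-y\Re Y_{h_2}(\rho)=c-x\Re Y_{h_1}(\rho)
 \ge1+x(m_\rho-2)-o(1).
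\]
Given \(\kappa'>0\), choose a weight with \((1+\kappa')w\ge\one_{(1,2]}\),
as in Lemma~\ref{lem:count}. Then \(\E\) is integration against a positive
measure. Minkowski's inequality, \eqref{eq:count},
Proposition~\ref{prop:main} and Lemma~\ref{lem:real} give
\[
 \frac{\mathcal M(x)}{\cN_q}\le(1+\kappa')
 \Bigl\{\cQ(c,h,h^\sharp-P')^{1/2}
 +y\Bigl(\frac12\int uh_2^2\Bigr)^{1/2}\Bigr\}^2+o(1).
\]

Now choose \(v\) close to \(\one_{[-1/2,1/2]}\) in \(L^2(\R)\). In
\(L^2[0,1]\), choose \(h_2\) close to \(\one_{[0,1/2]}\) and \(P'\) close to
\(h_{x,y}^\sharp-G\). The last choice is possible because
\(h_{x,y}^\sharp-G\) vanishes on \((\vartheta,1]\). The form \(\cQ\) is
continuous in these norms, and \(\frac12\int_0^{1/2}u\,du=1/16\). All these
choices, and that of \(\kappa'\), are made in terms of \(\kappa\) before
\(\cH\to\infty\). The proposition follows.
\end{proof}

\section{Proof of the main theorems: choice of parameters}

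For \(h=h_{x,y}\), direct integration gives
\[
 h^\sharp(u)=x(2-6u^2+4u^3)-y\bigl(\tfrac32-6u^2\bigr)\one_{[0,1/2]}(u)
\]
and
\begin{gather*}
 \int uh=\frac x3-\frac y8,\qquad
 \int uh^2=\frac{x^2}3-\frac{xy}3+\frac{y^2}8,\qquad
 \int h^\sharp=x-\frac y2,\\
 \int(h^\sharp)^2=\frac{52}{35}x^2-\frac{141}{80}xy+\frac35y^2,\qquad
 \int(4u-2u^3)h=\frac{17}{15}x-\frac{15}{32}y .
\end{gather*}
Writing \(\cQ=\cQ(1-x,h_{x,y},G)\), we obtain from \eqref{eq:Q}
\begin{equation}\label{eq:Qxy}
\begin{aligned}
 \cQ={}&\Bigl(1+\frac2{15}x-\frac{15}{32}y
 -\int\bigl(u+\tfrac12\bigr)G\Bigr)^2
 +\frac1{12}\Bigl(\int G\Bigr)^2+\frac1{12}\int G^2\\
 &+\frac{19}{1260}x^2-\frac{19}{960}xy+\frac{37}{960}y^2 .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Formula \eqref{eq:count} is in Lemma~\ref{lem:count}, and
\(\cN^*_{0,q}=\cN_{d,q}\) by Theorem~\ref{thm:GRH}. Take \(\vartheta=1/2\)
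and
\begin{gather*}
 X=\frac8{27}\Bigl(1-\frac{31}{960}x-\frac{15}{32}y\Bigr),\\
 G(u)=\begin{cases}3X(4u+1)-x/8,&0\le u\le1/2,\\
 x(2-6u^2+4u^3),&1/2<u\le1.\end{cases}
\end{gather*}
Then
\begin{gather*}
 \int G=3X+\frac x8,\qquad
 \int\bigl(u+\tfrac12\bigr)G=\frac{19}8X+\frac{53}{320}x,\\
 \int G^2=\frac{39}2X^2-\frac34Xx
 +\Bigl(\frac1{128}+\frac{33}{280}\Bigr)x^2 .
\end{gather*}
The first bracket in \eqref{eq:Qxy} equals \(X\), and
\[
 \cQ=\frac8{27}\Bigl(1-\frac{31}{960}x-\frac{15}{32}y\Bigr)^2
 +\frac{4331}{161280}x^2-\frac{19}{960}xy+\frac{37}{960}y^2 .
\]
The choice \(x=y=0\) would give the proportion \(19/27\). We take
\(x=0.38\) and \(y=0.14\), for which
\[
 \cQ<0.251934+0.003878-0.001052+0.000756=0.255516<0.5055^2 .
\]
Hence
\[
 \bigl(\cQ^{1/2}+y/4\bigr)^2<0.5405^2<0.29215 .
\]
Proposition~\ref{prop:cert}, with \(\kappa=0.00005\), gives
\(\mathcal M(x)\le0.2922\,\cN_q\) once \(\cH\) exceeds an absolute constant.
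Now \eqref{eq:convert} gives \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Take \(x=y=0\), \(X=(1+\vartheta)^{-3}\) and
\(G(u)=6X(2u+1-\vartheta)\one_{[0,\vartheta]}(u)\). Then
\[
 \int G=6\vartheta X,\qquad \int\bigl(u+\tfrac12\bigr)G=1-X,\qquad
 \int G^2=12(3\vartheta+\vartheta^3)X^2 .
\]
Thus \(\cQ=(1+3\vartheta^2+3\vartheta+\vartheta^3)X^2=X\).
Proposition~\ref{prop:cert} and \eqref{eq:convert} give \eqref{eq:most}.

For the distinct zeros take \(\vartheta=1\), \(x=1/6\), \(y=0\),
\(X=23/180\) and \(G(u)=12Xu\). The three integrals are \(6X\), \(7X\) and
\(48X^2\). The first bracket in \eqref{eq:Qxy} is again \(X\), so
\[
 \cQ=8X^2+\frac{19}{45360}<0.1311 .
\]
Proposition~\ref{prop:cert} and \eqref{eq:convert} give
\(\cN_{d,q}\ge0.934\,\cN_q\). Finally, take the union of the two exceptional
sets and the smaller of the two values of \(\eta\).
\end{proof}

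\section{Uniformity and limitations}

The errors in Proposition~\ref{prop:main} have the following sizes. Here
\(\lambda<1\) is the length of \(h\), and \(K\) is the length of the
mollifier.

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Source & Bound\\
\midrule
Gamma factor & \(\ell^{-1}\)\\
Off-diagonal terms of the prime polynomial & \(C^{\lambda-1+O(\eps)}\)\\
Euler products and sums over primes & \(\ell^{-1/2}\)\\
Remainder, for every modulus & \(KC^{-1/2+O(\eps)}\)\\
Remainder, root mean square over primes \(q\asymp Z\)
 & \((Z^{-1/2}+K/Z)Z^{O(\eps)}\)\\
\bottomrule
\end{tabular}
\end{center}

\subsection*{The lower endpoint}
The number of mean spacings in \(I\) enters through the factor
\(e^{1/T}=C^{1/\cH}\), which the power savings absorb. This is why a large
constant suffices in Theorem~\ref{thm:all}. We have not computed \(\cH_0\),
and we prove nothing for smaller \(\cH\).

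\subsection*{The constants}
All the zeros are expected to be simple. We do not reach the proportion
\(1\), even for almost every prime, and we do not remove the exceptional set
from Theorem~\ref{thm:most}. The last two rows of the table stop the
mollifier at \(C^{1/2}\) and at \(q\). To go further for every prime by this
method, one would need cancellation among the characters \(\psi\) in
\eqref{eq:S} for an individual \(q\). The bound \eqref{eq:Lind} does not
supply this. The constant \(0.7078\) comes from two simple kernels and is
not claimed to be optimal for the method.

\section{Conclusion}
For every modulus, at least \(70.78\%\) of the zeros in \((T,2T]\) of the
primitive \(L\)-functions are simple and on the critical line, and at least
\(85.39\%\) are distinct. The only condition is that the interval contain a
sufficiently large number of mean spacings. For almost every prime modulus,
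and heights up to a small power of it, the proportions are at least
\(7/8-\kappa\) and \(93.4\%\). These bounds concern the totals over the
characters to one modulus and give no information about a prescribed member
of a large family.

\begin{thebibliography}{99}

\bibitem{Alp} L.~Alp\"oge, with Claude, Lean formalization of the Riemann
hypothesis for Dirichlet \(L\)-functions, and accompanying note, 20 November
2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{Exp} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis},
expository account, arXiv:2612.09198.

\bibitem{AF} L.~Alp\"oge and R.~Furman, \emph{More than two thirds of the
zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{BHB} H.~M.~Bui and D.~R.~Heath-Brown, \emph{On simple zeros of the
Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{45} (2013), 953--961.

\bibitem{CLLR} V.~Chandee, Y.~Lee, S.-C.~Liu and M.~Radziwi\l\l,
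\emph{Simple zeros of primitive Dirichlet \(L\)-functions and the asymptotic
large sieve}, Q. J. Math. \textbf{65} (2014), 63--87.

\bibitem{CGdL} A.~Chirre, F.~Gon\c calves and D.~de~Laat, \emph{Pair
correlation estimates for the zeros of the zeta function via semidefinite
programming}, Adv. Math. \textbf{361} (2020), 106926.

\bibitem{Con} J.~B.~Conrey, \emph{The mean-square of Dirichlet
\(L\)-functions}, arXiv:0708.2699.

\bibitem{CGG} J.~B.~Conrey, A.~Ghosh and S.~M.~Gonek, \emph{Simple zeros of
the Riemann zeta-function}, Proc. London Math. Soc. \textbf{76} (1998),
497--522.

\bibitem{CS} J.~B.~Conrey and N.~C.~Snaith, \emph{Applications of the
\(L\)-functions ratios conjectures}, Proc. London Math. Soc. \textbf{94}
(2007), 594--646.

\bibitem{GG} D.~A.~Goldston and S.~M.~Gonek, \emph{A note on \(S(t)\) and
the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39}
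(2007), 482--486.

\bibitem{HY1} Z.~Hua and X.~Yang, \emph{Simple and distinct zeros in a
prime-modulus Dirichlet family from near-microscopic to polylogarithmic
heights}, arXiv:2608.16034.

\bibitem{HY2} Z.~Hua and X.~Yang, \emph{Gevrey localization for simple and
distinct zeros in a prime-modulus Dirichlet family}, arXiv:2609.27808.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Kna} K.~M.~Knausg\aa rd, \emph{More than 83.9\% of the zeros of the
Riemann zeta function are distinct and more than 67.35\% are simple and on
the critical line}, arXiv:2610.08965.

\bibitem{Lam} Y.~Lamzouri, \emph{A new proof that more than \(2/3\) of the
zeros of the Riemann zeta function are simple and on the critical line},
arXiv:2609.02882.

\bibitem{Liu} B.~Liu, \emph{On a complete written proof of the Generalized
Riemann Hypothesis for Dirichlet \(L\)-functions}, arXiv:2611.38136.

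\bibitem{MV} P.~Michel and J.~VanderKam, \emph{Non-vanishing of high
derivatives of Dirichlet \(L\)-functions at the central point}, J. Number
Theory \textbf{81} (2000), 130--148.

\bibitem{Mon} H.~L.~Montgomery, \emph{The pair correlation of zeros of the
zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{Sono} K.~Sono, \emph{A note on simple zeros of primitive Dirichlet
\(L\)-functions}, Bull. Aust. Math. Soc. \textbf{93} (2016), 19--30.

\bibitem{Xu} Y.~Xu, \emph{Simple zeros of the Riemann zeta-function: a local
multiplicity test and long mixed moments}, arXiv:2611.34546.

\bibitem{You} M.~P.~Young, \emph{The reciprocity law for the twisted second
moment of Dirichlet \(L\)-functions}, Forum Math. \textbf{23} (2011),
1323--1337.

\end{thebibliography}

\end{document}
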